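\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\Sf}{{\sf S}}
\newcommand{\Mf}{{\sf M}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Wk}{{\mathcal W}}
\newcommand{\Ck}{{\mathcal C}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[The failure of the H\"older property]{On the failure of the H\"older property for spectral measures of substitution flows}
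\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound spectral measures of substitution suspension flows from below, for hyperbolic non-Pisot substitutions with irreducible characteristic polynomial. There are three main results. First, for every small $\gam$ we compute the Hausdorff dimension of the set of roof functions with H\"older exponent at most $\gam$. Second, we show that every stretched-exponential modulus of continuity occurs over every such substitution. Third, we prove that the H\"older property of the self-similar flow implies irrationality statements for sparse power series, which appear to be open. The common tool is a converse to the Erd\H{o}s--Kahane argument: matrix Riesz products do not vanish along suitable homoclinic orbits, and orbits with large products can be concatenated.
\end{abstract}

\maketitle

\section{Introduction}

The regularity of spectral measures is a quantitative form of weak mixing. For suspension flows over substitutions its study was begun by Bufetov and Solomyak \cite{BS14}. Suppose that the substitution matrix has an irreducible characteristic polynomial and at least two eigenvalues outside the unit circle. They showed that almost every piecewise constant roof function gives H\"older spectral measures, and they bounded from above the dimension of the set of exceptions. For the self-similar roof they obtained a log-H\"older estimate. H\"older bounds have since been proved for typical translation flows and for typical interval exchanges not of rotation class, see \cite{Fo,AFS}. The H\"older property of the self-similar flow remains undecided.

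These upper bounds exploit a loss that occurs each time a certain toral orbit moves away from the origin. Our aim is to prove the converse: there are many orbits that rarely leave the origin and at which the spectral measure really is large. We assume that no eigenvalue lies on the unit circle.

The first main result, Theorem~\ref{th-dim}, is of Jarn\'{\i}k--Besicovitch type. For all small $\gam$ it gives an exact formula for the dimension of the set $\Ek(\gam)$ of roof vectors with H\"older exponent at most $\gam$, in terms of the moments of the matrix Riesz product. In particular,
$$
\dim_H\Ek(\gam)=q+(c_\zeta+o(1))\,\gam\log(1/\gam),\qquad \gam\to0.
$$
Here $q$ is the number of contracting eigenvalues, and $c_\zeta>0$ is expressed through the largest nontrivial Fourier coefficient of a measure on the torus. So the upper bound in \cite[Prop.\,4.5]{BS14} has the right order.

The second main result, Theorem~\ref{th-moduli}, provides flows with optimal modulus of continuity $\exp(-(b+o(1))(\log(1/r))^\kappa)$, for any $b>0$ and $0<\kappa<1$.

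The third, Theorem~\ref{th-self}, concerns the self-similar flow. Take the example $1\mapsto1222$, $2\mapsto1$ of \cite{BS14}. If its self-similar flow has H\"older spectral measures, then
$$
\sum_{i\ge1}\Bigl(\frac{1-\sqrt{13}}{2}\Bigr)^{-i^3}\notin\Q(\sqrt{13}),
$$
and the same holds for every sequence of exponents whose gaps tend to infinity. An implication of this kind holds for each substitution in our class.

We do not decide the H\"older property for self-similar flows; Theorem~\ref{th-self} shows what a proof would have to contain. We also do not know whether the dimension formula extends beyond small $\gam$.

The closest earlier lower bounds come from eigenvalues on the unit circle. They concern Salem substitutions \cite{BMS,MS}, the Chacon map \cite{Mo}, and interval exchanges of rotation class \cite{AFS}. We use the spectral cocycle of \cite{BS20} and the vector digit expansions of \cite{BMS}. The infinite products in Section 3 are matrix versions of those of Erd\H{o}s \cite{Erd}, and the map $F$ used there is the familiar geometric realization map, cf.\ \cite{Fa,BG}. The decomposition of orbits in Section 4 follows an idea of Climenhaga and Thompson \cite{CT}. The one deep result that we quote is Hochman's theorem on self-similar sets \cite{H1,H2}.

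The plan is the following. Section 2 translates moduli of continuity into norms of matrix products. Section 3 evaluates these products along homoclinic orbits. Sections 4, 5 and 6 contain the three theorems. Two standard lemmas are proved in the Appendix (Section 7).

\section{Matrix Riesz products and spectral measures}

\subsection{Substitutions and suspension flows}
Let $\zeta$ be a primitive substitution on $\{1,\ldots,m\}$ with substitution matrix $\Sf$, and put $A=\Sf^t$. We assume throughout:

\smallskip
\noindent{\em The characteristic polynomial of $\Sf$ is irreducible over $\Q$, has no root on the unit circle, and has at least two roots outside it.}
\smallskip

Let $\theta$ be the Perron--Frobenius eigenvalue. Let $\vartheta\in(1,\theta)$ be the smallest modulus of an eigenvalue outside the unit circle, and let $\Mf$ be the product of the moduli of all eigenvalues outside it. Write $\xi=\xi^u+\xi^s$ for the splitting $\R^m=E^u\oplus E^s$ of $A$, and let $q=\dim E^s$.

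Fix a positive vector $e$ with $Ae=\theta e$, and the linear form $y$ with $y\circ A=\theta y$ and $y(e)=1$. Fix also an eigenvalue $\theta_*$ of modulus $\vartheta$ and a nonzero linear form $x$, with coefficients in $\Q(\theta_*)$, such that $x\circ A=\theta_*x$. Both forms vanish on $E^s$. By irreducibility, both are injective on $\Q^m$. Since $\theta$ strictly dominates its conjugates, every power $\theta^n$, $n\ge1$, has degree $m$.

Roof vectors are normalized to lie in $\Delta=\{s>0:\ y(s)=1\}$. The suspension flow $h_t$ with roof $s$ acts on tilings of the line in which a tile of type $a$ has length $s_a$. The choice $s=e$ gives the self-similar flow. A function is {\em cylindrical} if it equals $\psi_a(t)$ at distance $t$ from the left end of a tile of type $a$, with $\psi_a$ bounded. We write $\sig_f$ for the spectral measure of $f$, and $\sig_a$ for that of the indicator of the tiles of type $a$.

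The flow {\em has modulus $\Omega$} if for every cylindrical $f$ and every $B>1$,
$$
\sig_f([\om-r,\om+r])\le C_{f,B}\,\Omega(r)\quad\mbox{for }\ |\om|\in[B^{-1},B],\ \ 0<r<1.
$$
The {\em H\"older exponent} $\gam(s)$ is the supremum of the $\gam\ge0$ for which the flow has modulus $r^\gam$. A positive nondecreasing function $\Omega$ is {\em slow} if $\Omega(ur)\le Cu^{1/2}\Omega(r)$ for $u\ge1$ and $r>0$.

\subsection{The cocycle}
Let $p(b,j)\in\Z^m$ be the population vector of the first $j-1$ letters of $\zeta(b)$. Define
$$
M(\xi)(b,c)=\theta^{-1}\!\!\sum_{j:\ \zeta(b)_j=c}\!\!e^{-2\pi i\langle p(b,j),\xi\rangle},\qquad
M^{(n)}(\xi)=M(A^{n-1}\xi)\cdots M(\xi).
$$
These functions are $\Z^m$-periodic. The product $M^{(n)}$ is the matrix attached in the same way to $\zeta^n$, and $\theta^nM^{(n)}(\om s)$ is the matrix Riesz product of \cite[Section 4]{BS14}.

On $\C^m$ we use the norm $\|v\|=\max_a|v_a|/e_a$, and on matrices the associated operator norm. Then $\|M(\xi)\|\le1$ and $|y(v)|\le\|v\|$. In particular, $\|M^{(n)}(\xi)\|$ does not increase with $n$. Put $\Pi v=y(v)e$. Fix $\lam\in(0,1)$ such that $M(0)^n-\Pi$, $A^n|_{E^s}$ and $A^{-n}|_{E^u}$ are all $O(\lam^n)$. For $\xi\in\R^m$, let $|\xi|$ be the maximum norm and $d(\xi)$ the distance to $\Z^m$.

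The following form of the basic estimate of \cite{BS14} is proved in the Appendix.

\begin{lemma}\label{lem-contr}
There are $k_0$ and $c_0>0$ such that $\|M^{(k_0)}(\xi)\|\le\exp(-c_0\,d(\xi)^2)$ for all $\xi$.
\end{lemma}

Our lower bounds will come from a cone estimate.

\begin{lemma}\label{lem-cone}
If $B_i=a_i(\Pi+E_i)$ with $a_i\in\C$ and $\|E_i\|\le1/6$, then
$$\|B_k\cdots B_1\|\ge\prod_{i\le k}|a_i|(1-2\|E_i\|).$$
\end{lemma}

\begin{proof}
Suppose that $\|v\|\le2|y(v)|$, and let $v'=(\Pi+E_i)v$. Then $|y(v')|\ge(1-2\|E_i\|)|y(v)|$ and $\|v'\|\le(1+2\|E_i\|)|y(v)|\le2|y(v')|$. Iterate, starting from $v=e$.
\end{proof}

\subsection{From matrix products to spectral measures and back}

\begin{lemma}\label{lem-dict}
Let $s\in\Delta$, $\om\in\R$, and let $\Omega$ be slow.

{\bf (i)} If $\|M^{(n)}(\om s)\|^2\le C_1\Omega(\theta^{-n})$ for all $n$, then every cylindrical $f$ satisfies $\sig_f([\om-r,\om+r])\le C_fC_1\Omega(r)$, with $C_f$ independent of $\om$.

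{\bf (ii)} For each letter $a$, let $f_a$ be a cylindrical function supported on the tiles of type $a$, with $\int_0^{s_a}\psi_a(t)e^{-2\pi i\om t}dt\ne0$. If $\sig_{f_a}([\om-r,\om+r])=O(\Omega(r))$ for all $a$, then $\|M^{(n)}(\om s)\|^2=O(\Omega(\theta^{-n}))$.
\end{lemma}

\begin{proof}
(i) Let $R\asymp\theta^n$. By the prefix-suffix decomposition \cite[Lemma 3.4]{BS14},
$$
\Bigl|\int_0^Re^{-2\pi i\om t}f\circ h_t\,dt\Bigr|\le C_f\sum_{j\le n}\theta^j\|M^{(j)}(\om s)\|\le C_f'R\,(C_1\Omega(1/R))^{1/2}.
$$
The Fej\'er kernel estimate \cite[Lemma 4.3]{BS14} turns this into the claim.

(ii) Fix a letter $b$. Let $g$ equal $e^{2\pi i\om t}$ at distance $t$ from the left end of a supertile $\zeta^n(b)$, and zero on the other supertiles of order $n$. The supertiles $\zeta^n(b)$ have frequency $\asymp\theta^{-n}$, so $|\langle f_a,g\rangle|\asymp|M^{(n)}(\om s)(b,a)|$. Also
$$\|g\circ h_t-e^{2\pi i\om t}g\|_{L^2}^2\le C|t|\theta^{-n}.$$
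Averaging over $|t|\le1/r$ gives $\sig_g(\R\setminus[\om-r,\om+r])\le C\theta^{-n}/r$. The Cauchy--Schwarz inequality on dyadic shells around $\om$ now yields
$$
|\langle f_a,g\rangle|\le C\sum_{j\ge0}2^{-j/2}\Omega(2^j\theta^{-n})^{1/2}\le C'\Omega(\theta^{-n})^{1/2}.\qedhere
$$
\end{proof}

In part (ii) one can always take $\psi_a(t)=e^{2\pi i\om t}$.

\section{Matrix products along homoclinic orbits}

\subsection{Amplitudes}
For $z\in\Z^m$, put $\varphi_n(z)=A^nz^u$ if $n<0$ and $\varphi_n(z)=-A^nz^s$ if $n\ge0$. Then $\varphi_n(z)\equiv A^nz^u$ modulo $\Z^m$, and $|\varphi_n(z)|\le C|z|\lam^{|n|}$.

\begin{lemma}\label{lem-cluster}
For every $w\in\Z^m$ there is a number $a(w)$, the {\em amplitude} of $w$, such that
$$
\lim_{N\to\infty}M(A^Nw^u)\cdots M(A^{-N}w^u)=a(w)\Pi .
$$
Further, let $z_k$, $k'\le k\le k''$, be integer vectors with $|z_k|\le Z$, and let $w=\sum_kA^{k''-k}z_k$. Suppose that
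$$\xi_n\equiv\sum_k\varphi_{n-k}(z_k)+\delta_n\pmod{\Z^m}$$
for $n$ in a finite interval $I\supset[k'-L,k''+L]$. Then the ordered product of the matrices $M(\xi_n)$, $n\in I$, equals
$$a(w)\Pi+O_Z(\lam^{L/2})+O\Bigl(\sum_{n\in I}|\delta_n|\Bigr).$$
\end{lemma}

\begin{proof}
All factors have norm at most one, so errors in the factors add up. First discard the $\delta_n$; then $\xi_n\equiv A^{n-k''}w^u$. Next replace by $M(0)$ every factor at distance more than $L/2$ from $[k',k'']$. The total error is $O_Z(\lam^{L/2})$. If $B$ is the product of the remaining factors, the whole product is therefore $\Pi B\Pi+O_Z(\lam^{L/2})$, and $\Pi B\Pi$ is a multiple of $\Pi$. The same formula holds on every larger interval. This proves both assertions.
\end{proof}

Clearly $a(Aw)=a(w)$ and $a(-w)=\overline{a(w)}$. Define
\be\label{def-rho}
\varrho=\sup\{|a(w)|:\ w\in\Z^m\setminus\{0\}\}.
\ee
The next proposition depends on the presence of a second expanding eigenvalue.

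\begin{prop}\label{prop-amp}
For every integer $D\ge1$ there is a nonzero $w\in D\Z^m$ with $a(w)\ne0$. Moreover, $0<\varrho<1$.
\end{prop}

\begin{proof}
Consider the Markov chain that passes from a letter $b$ to a given occurrence of $c$ in $\zeta(b)$ with probability $e_c/(\theta e_b)$. Run its stationary two-sided version with decreasing time, and let $p_n$ be the prefix vector $p(b,j)$ chosen at time $n$. Expanding the matrix product, we obtain
$$
a(w)={\mathbb E}\exp\Bigl(-2\pi i\sum_{n\in\Z}\langle p_n,\varphi_n(w)\rangle\Bigr)={\mathbb E}\,e^{-2\pi i\langle F,w\rangle},
$$
where
$$
F=\sum_{n<0}\Sf^np_n^{+}-\sum_{n\ge0}\Sf^np_n^{-}.
$$
Here $p^+$ and $p^-$ are the unstable and stable components of $p$ with respect to $\Sf$.

There are $O(\theta^k)$ possibilities for $(p_{-1},\ldots,p_{-k})$. Hence $F^+$ takes its values in a subset of the unstable space of volume $O(\theta^k\Mf^{-k})$, for every $k$. Since $\Mf>\theta$, the vector $F$ takes its values in a Lebesgue null set. Thus $DF$ is not uniformly distributed modulo $\Z^m$, and its distribution has a nonzero nontrivial Fourier coefficient. This is the first assertion, and it gives $\varrho>0$.

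If $w\ne0$, then $|A^nw^u|$ passes from $0$ to $\infty$ with bounded ratios. At some time $d(A^nw^u)$ therefore exceeds a positive constant depending only on $A$. Lemma~\ref{lem-contr} gives $\varrho<1$.
\end{proof}

\begin{lemma}\label{lem-sparse}
Let $a(w)\ne0$ and $0<\eps<|a(w)|$. There are $L$ and $\delta>0$ with the following property. Let $0=t_0<t_1<t_2<\cdots$ be a finite or infinite sequence of integers with gaps at least $L$, and put $\nu(n)=\#\{i\ge1:\ t_i\le n\}$. If
$$
\xi=\sum_{i\ge1}\pm A^{-t_i}w^u+\eta,\qquad\eta\in E^s,\ |\eta|\le\delta,
$$
with any choice of signs, then $\|M^{(n)}(\xi)\|\ge(|a(w)|-\eps)^{\nu(n)+1}$ for all $n$. If in addition the gaps tend to infinity, then $\|M^{(n)}(\xi)\|\ge|a(w)|^{(1+o(1))\nu(n)}$.
\end{lemma}

\begin{proof}
We have $A^n\xi\equiv\sum_i\varphi_{n-t_i}(\pm w)+A^n\eta$. Cut the time axis halfway between consecutive $t_i$, $i\ge1$. Let $g_i$ be the smallest gap adjacent to $t_i$. By Lemma~\ref{lem-cluster}, the product over the piece containing $t_i$ is $a(\pm w)(\Pi+E_i)$, where
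$$\|E_i\|=O_w(\lam^{g_i/6}+|\eta|\lam^{t_{i-1}}).$$
If the sequence is finite, the last piece may be taken arbitrarily long. Apply Lemma~\ref{lem-cone} and the monotonicity of $\|M^{(n)}\|$.
\end{proof}

\subsection{Moments}
For $p>0$ let
\be\label{def-P}
P(p)=\log\Mf+\limsup_{N\to\infty}\frac1N\log\int_{\T^m}\|M^{(N)}(\xi)\|^p\,d\xi .
\ee
We work with a discrete version of the integral. For $K\in\Z^m$ put
$$
\Psi_N(K)=\max\{\|M^{(N)}(\xi)\|:\ |\xi|\le1,\ |A^N\xi-K|\le1\},
$$
where the maximum of the empty set is zero. Let $Z_N(p)=\sum_K\Psi_N(K)^p$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem-moments}
$P(p)=\limsup_NN^{-1}\log Z_N(p)$.
\end{lemma}

The sums $Z_N$ control coverings of sets of roof vectors.

\begin{lemma}\label{lem-cover}
Consider the $s\in\Delta$ such that $\|M^{(N)}(\om s)\|\ge e^{-u}$ for some $|\om|\in[B^{-1},B]$. Their unstable components are covered by at most $C_BZ_N(p)e^{pu}$ balls of radius $C_B\vartheta^{-N}$.
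\end{lemma}

\begin{proof}
Write $\om s=K_0+\xi$ with $K_0\in\Z^m$ and $|\xi|\le1$, and let $K$ be a lattice point nearest to $A^N\xi$. There are $O_B(1)$ choices for $K_0$. Since $\Psi_N(K)\ge e^{-u}$, there are at most $Z_N(p)e^{pu}$ choices for $K$. The two vectors determine $v=(\om s)^u$ up to $O(\vartheta^{-N})$. Finally, $s^u=v/y(v)$ and $y(v)=\om$.
\end{proof}

\begin{prop}\label{prop-pressure}
{\bf (i)} For every $\rho\in(\varrho,1)$ there are $C$ and $p_1$ such that
$$
Z_N(p)\le C\rho^{-2p}\exp(N\rho^{\,p-p_1})\quad\mbox{for all }N\ge1,\ p\ge p_1.
$$

{\bf (ii)} The supremum in \eqref{def-rho} is attained.

{\bf (iii)} $P(p)>0$ for all $p$, and $P(p)^{1/p}\to\varrho$ as $p\to\infty$.
\end{prop}

\begin{proof}
(i) Let $|\xi|\le1$. Write $A^n\xi=K_n+\eps_n$, with $K_n$ a nearest lattice point. The digits
$$z_n=K_n-AK_{n-1}=A\eps_{n-1}-\eps_n$$
lie in a fixed finite set, and
\be\label{eq-digits}
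\eps_n=\sum_{k\ge1}\varphi_{n-k}(z_k)+A^n\eps_0^s.
\ee
Suppose that $\ell$ of the digits $z_1,\ldots,z_N$ are nonzero. If $z_n\ne0$, then $|\eps_{n-1}|$ or $|\eps_n|$ is bounded below. Lemma~\ref{lem-contr} therefore gives
\be\label{eq-loss1}
\|M^{(N)}(\xi)\|\le Ce^{-c_1\ell},\qquad c_1>0.
\ee

Fix a large $L$, and divide the positions of these $\ell$ digits into {\em clusters} by cutting at the gaps longer than $2L$. A cluster with endpoints $k'\le k''$ is {\em interior} if $2L\le k'$ and $k''\le N-2L$. At most two clusters are not interior.

For an interior cluster apply Lemma~\ref{lem-cluster} on $[k'-L,k''+L]$. By \eqref{eq-digits}, $\sum|\delta_n|=O(\lam^L)$. The vector $w$ of the cluster is nonzero: otherwise $|\eps_n|=O(\lam^L)$ on the whole interval, and the digits of the cluster would vanish. So for large $L$ the product over this interval has norm at most $\rho$. These intervals are disjoint, whence
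\be\label{eq-loss2}
\|M^{(N)}(\xi)\|\le\rho^{\,\#\{\text{interior clusters}\}}.
\ee

The number of digit strings with $k$ clusters and $\ell$ nonzero digits is at most $\binom Nk C_L^\ell$. Indeed, choose the first position of each cluster, and for each nonzero digit choose its value and the distance to the next one in its cluster, if any.

Assign to each $K$ the string of a point at which $\Psi_N(K)$ is attained. A string is assigned to $O(1)$ vectors $K$. Choose $p_1$ with $C_Le^{-c_1p_1}\le1/2$. Using \eqref{eq-loss1} to the power $p_1$ and \eqref{eq-loss2} to the power $p-p_1$, we obtain
$$
Z_N(p)\le C\sum_k\binom Nk\rho^{(k-2)(p-p_1)},
$$
and (i) follows.

(ii) Take $\rho\in(\varrho,1)$ with $\rho^2<\varrho$, and let $w\ne0$ satisfy $|a(w)|>\rho^2$. Apply the preceding analysis to $\xi=A^{-N}w^u$ on a time interval of length $2N$, with $N$ large. Then $K_0=0$, $K_{2N}=A^Nw$, all clusters are interior, and $|a(w)|\le\|M^{(2N)}(\xi)\|$. By \eqref{eq-loss2} there is just one cluster, and by \eqref{eq-loss1} it has boundedly many digits. Its vector has the same amplitude as $w$. Thus only finitely many values $|a(w)|$ exceed $\rho^2$.

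(iii) Use Lemma~\ref{lem-sparse} with $|a(w)|=\varrho$, with $\eta=0$, and with all signs positive. Let $\{t_i\}$ run over the subsets of $L\Z\cap[L,N-L]$. If $L$ is large, the vectors $K=\sum_iA^{N-t_i}w$ are distinct, and $|\xi|\le1$, $|A^N\xi-K|\le1$. Hence
$$P(p)\ge L^{-1}\log(1+(\varrho-\eps)^p).$$
On the other hand, $P(p)\le\rho^{\,p-p_1}$ for $p\ge p_1$, by (i).
\end{proof}

\section{The dimension of the exceptional set of roof functions}

Let $\Ek(\gam)=\{s\in\Delta:\ \gam(s)\le\gam\}$, and put
$$
H(c)=\inf_{p>0}\,\bigl(P(p)+pc\bigr),\qquad c>0.
$$

\begin{theorem}\label{th-dim}
There is $\gam_0>0$, depending only on $\zeta$, such that for every $\gam\in(0,\gam_0]$ and every nonempty open set $U\subset\Delta$,
\be\label{eq-dim}
\dim_H(\Ek(\gam)\cap U)=q+\frac{H\bigl(\frac12\gam\log\theta\bigr)}{\log\vartheta}\,.
\ee
As $\gam\to0$, this dimension equals
\be\label{eq-asymp}
q+\Bigl(\frac{\log\theta}{2\log(1/\varrho)\log\vartheta}+o(1)\Bigr)\,\gam\log\frac1\gam\,.
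\ee
\end{theorem}

The main difficulty is in the lower bound. Orbit segments with large matrix products have to be concatenated, and the product of two large matrices may be small. Moreover, concatenation perturbs the orbits, while the products are exponentially small. Long pauses at the origin would remove both problems, but would lower the dimension. Instead we trim the segments.

\subsection{Tight segments}
Along the orbit of a point $\xi$ define the {\em cost}
$$
c(i,k)=-\log\|M^{(k-i)}(A^i\xi)\|\in[0,\infty],\qquad i\le k.
$$
It satisfies $c(i,k)\ge c(i,j)+c(j,k)$. Given $\eps>0$, call the segment $(\xi,N)$ {\em tight} if
\be\label{eq-tight}
c(0,N)\le c(i,k)+\eps(N-k+i)\quad\mbox{for all }\ 0\le i\le k\le N.
\ee
Taking $i=k$ gives $c(0,N)\le\eps N$. Superadditivity gives
\be\label{eq-ends}
c(0,j)\le\eps j,\qquad c(N-j,N)\le\eps j.
\ee
Together with Lemma~\ref{lem-contr}, this shows that $d(\xi)$ and $d(A^N\xi)$ are at most $C_0\sqrt\eps$ when $N\ge k_0$. The constant $C_0$ depends only on $\zeta$.

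\begin{lemma}\label{lem-tight}
Given $C_1$, there is $N_0$ such that the following holds for all sufficiently small $\eps$. Let $(\xi,N)$ be tight, with $N\ge N_0$. Suppose that $|\xi'-\xi|$ and $|A^N(\xi'-\xi)|$ are at most $C_1\sqrt\eps$. Then
$$
M^{(N)}(\xi')=a(\Pi+E),\qquad\|E\|\le\tfrac16,\quad|a|\ge\tfrac12\|M^{(N)}(\xi)\|.
$$
\end{lemma}

\begin{proof}
Put $B=M^{(N)}(\xi)$. Fix a small $\tau>0$, choose $L\ge k_0$ with $\|M(0)^L-\Pi\|\le\tau$, and let $N_0=2L$. By \eqref{eq-ends} and Lemma~\ref{lem-contr}, both $\xi$ and $A^{N-L}\xi$ are within $O(\sqrt{\eps L})$ of $\Z^m$. For small $\eps$, the products of the first $L$ and of the last $L$ factors of $B$ are therefore within $2\tau$ of $\Pi$. The product $B'$ of the other factors has norm at most $e^{2\eps L}\|B\|\le2\|B\|$, by \eqref{eq-tight}. Thus
\be\label{eq-rankone}
B=\Pi B'\Pi+O(\tau\|B\|).
\ee

Now we perturb the orbit. Put $d_j=\min(j+1,N-j)$. By hyperbolicity, $M(A^j\xi')=M(A^j\xi)+D_j$ with $\|D_j\|\le C\sqrt\eps\,\lam^{d_j}$. Expand $M^{(N)}(\xi')-B$ as a sum over the nonempty sets $J$ of positions at which $D_j$ is used.

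Given $J$, let $i-1$ be its largest element with $j+1\le N-j$, and let $k$ be its smallest element with $j+1>N-j$. If there is no such element, put $i=0$ or $k=N$, respectively. The factors with indices in $[i,k)$ are unperturbed. By \eqref{eq-tight}, their product has norm at most
$$\|B\|e^{\eps(i+N-k)}\le\|B\|\prod_{j\in J}e^{\eps d_j}.$$
All other unperturbed factors have norm at most one. Hence
$$
\|M^{(N)}(\xi')-B\|\le\|B\|\Bigl(\prod_{j<N}\bigl(1+C\sqrt\eps\,(\lam e^\eps)^{d_j}\bigr)-1\Bigr)=O(\sqrt\eps\,\|B\|).
$$
Combined with \eqref{eq-rankone}, this proves the lemma.
\end{proof}

\subsection{Concatenation}
A vector $w\in\Z^m$ is an {\em excursion of length $N\ge N_0$} if there is a tight segment $(\xi,N)$ with $|\xi|\le C_0\sqrt\eps$ and $|A^N\xi-w|\le C_0\sqrt\eps$. Let $c_N(w)$ be the least cost of such a segment. Note that
\be\label{eq-small}
A^{-N}w^u=O(\sqrt\eps),\qquad w^s=O(\sqrt\eps).
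\ee

\begin{lemma}\label{lem-glue}
The following holds if $\eps$ is small enough. Let $w_j$ be excursions of lengths $N_j$, and put $t_j=N_1+\cdots+N_j$.

{\bf (i)} Let $\Xi=\sum_jA^{-t_j}w_j^u$, and let $\eta\in E^s$ with $|\eta|\le\sqrt\eps$. Then $|\Xi|\le1/2$, and
$$
-\log\|M^{(t_k)}(\Xi+\eta)\|\le\sum_{j\le k}\bigl(c_{N_j}(w_j)+\log3\bigr)\quad\mbox{for all }k.
$$

{\bf (ii)} For given lengths, the sum $\sum_{j\le k}A^{-t_j}w_j$ determines $w_1,\ldots,w_k$.
\end{lemma}

\begin{proof}
(i) With $t_0=0$, the point $A^{t_{i-1}}(\Xi+\eta)$ is congruent modulo $\Z^m$ to
$$
\Xi_i=\sum_{j\ge i}A^{t_{i-1}-t_j}w_j^u-\sum_{j<i}A^{t_{i-1}-t_j}w_j^s+A^{t_{i-1}}\eta .
$$
We have $A^{N_i}\Xi_i-w_i=\Xi_{i+1}$. By \eqref{eq-small}, $\Xi_i=O(\sqrt\eps)$, with a constant depending only on $\zeta$. So Lemma~\ref{lem-tight} applies to $\xi'=\Xi_i$ and to the segment defining $c_{N_i}(w_i)$, with $C_1$ depending only on $\zeta$. Conclude by Lemma~\ref{lem-cone}.

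(ii) Suppose that two sequences give the same sum, and let $v=w_i-w_i'$ be their first nonzero difference. Then $v=-\sum_{j>i}A^{t_i-t_j}(w_j-w_j')$. By \eqref{eq-small}, both $v^u$ and $v^s$ are $O(\sqrt\eps)$. This is impossible for a nonzero integer vector.
\end{proof}

We fix such an $\eps\le1/4$ from now on. A {\em scheme} is a finite list $\Wk_1,\ldots,\Wk_k$, where $\Wk_j$ is a nonempty set of excursions of a common length $N_j$. Its {\em entropy} and its {\em cost rate} are
$$
\frac{\sum_j\log\#\Wk_j}{\sum_jN_j}\qquad\mbox{and}\qquad
\frac{\sum_j(\max_{\Wk_j}c_{N_j}+\log3)}{\sum_jN_j}\,.
$$
For $c>0$, let $h(c)$ be the supremum of the entropies of schemes with cost rate at most $c$. Such schemes exist, since $0$ is an excursion of cost zero for every length. The function $h$ is bounded and nondecreasing. It is concave, because two lists can be repeated and joined.

\begin{prop}\label{prop-scheme}
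$h(c)\ge H(c)$ for all sufficiently small $c$.
\end{prop}

\begin{proof}
Let $Y_n(p)=\sum_we^{-pc_n(w)}$, the sum being over the excursions of length $n$.

For each $K$ with $\Psi_N(K)>0$, take a point $\xi$ at which the maximum is attained. Choose $0\le i\le k\le N$ so as to maximize $\eps(k-i)-c(i,k)$, and put $n=k-i$. By maximality, the segment $(A^i\xi,n)$ is tight, and
$$c(0,N)\ge c(i,k)+\eps(N-n).$$
Let $K_j$ be a lattice point nearest to $A^j\xi$, and let $w=K_k-A^nK_i$. If $n\ge N_0$, then $w$ is an excursion of length $n$, with $c_n(w)\le c(i,k)$. If $n<N_0$, there are $O(1)$ possibilities for $w$.

Given $i$, $k$ and $w$, there are at most $C_2^{N-n+1}$ possibilities for $K$, with $C_2$ depending only on $A$. This is because $K_N$ is determined by $K_0$, by $w$, and by the digits outside $(i,k]$. Consequently, for $p\ge p_0:=\eps^{-1}\log C_2$,
$$
Z_N(p)\le CN^2\max\Bigl(1,\max_{N_0\le n\le N}Y_n(p)\Bigr).
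$$
Since $P(p)>0$, it follows that $\limsup_nn^{-1}\log Y_n(p)\ge P(p)$.

Group the excursions of length $n$ by the integer part of their cost. There are at most $n+1$ groups. The group contributing most to $Y_n(p)$ is a scheme by itself, so
\be\label{eq-legendre}
\sup_{c'>0}\,(h(c')-pc')\ge P(p)\qquad\mbox{for }p\ge p_0.
\ee

Let $p\ge0$ be the slope of a supporting line to $h$ at $c$. If $p\ge p_0$, then \eqref{eq-legendre} gives $h(c)\ge P(p)+pc\ge H(c)$. If $p<p_0$, then $h(c')-p_0c'\le h(c)$ for all $c'$, and \eqref{eq-legendre} gives $h(c)\ge P(p_0)>0$. This exceeds $H(c)$ for small $c$, since $H(c)\to0$ by Proposition~\ref{prop-pressure}(iii).
\end{proof}

\subsection{From frequencies to roof vectors}
Let $K\in\Z^m$ have all entries at least $2$. For $\xi\in E^u$ and $\eta\in E^s$ of norm at most $1/2$, put
\be\label{eq-roof}
\om=y(K+\xi),\qquad s=\om^{-1}(K+\xi+\eta)\in\Delta .
\ee
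Then $M^{(n)}(\om s)=M^{(n)}(\xi+\eta)$. Given an open set $U\subset\Delta$, we can choose $K$ large so that all these $s$ lie in $U$. Since $x(s)=x(K+\xi)/y(K+\xi)$, any two of them satisfy
\be\label{eq-sep}
|x(s)-x(s')|\ge c_K|x(\xi-\xi')|-C_K|y(\xi-\xi')|,\qquad c_K>0.
\ee

We also need the following case of Hochman's theorems \cite{H1,H2}. Consider finitely many maps $z\mapsto\alpha z+b_i$, where $\alpha$ and the $b_i$ are algebraic and $0<|\alpha|<1$. Suppose that either all the parameters are real, or $\alpha\notin\R$. If distinct words of equal length give distinct compositions, then the Hausdorff dimension of the attractor is at least the minimum of $1$ and the similarity dimension.

\begin{proof}[Proof of Theorem~\ref{th-dim}]
Put $c=\frac12\gam\log\theta$. Choose $\gam_0<1/2$ so small that $H(c)<\log\vartheta$ and Proposition~\ref{prop-scheme} applies whenever $\gam\le\gam_0$.

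\smallskip
{\bf Step 1: the upper bound.} Let $\gam<\gam'<1/2$ and $c'=\frac12\gam'\log\theta$. Let $s\in\Ek(\gam)$. By Lemma~\ref{lem-dict}(i), there is an integer $B$ such that for infinitely many $N$ we have $\|M^{(N)}(\om s)\|\ge e^{-c'N}$ with some $|\om|\in[B^{-1},B]$. For given $B$ and $N$, Lemma~\ref{lem-cover} covers such $s$ by $O_B(\vartheta^{qN}Z_N(p)e^{pc'N})$ balls of radius $\vartheta^{-N}$. Therefore
$$\dim_H\Ek(\gam)\le q+(P(p)+pc')/\log\vartheta.$$
Let $\gam'\downarrow\gam$ and take the infimum over $p$.

\smallskip
{\bf Step 2: the lower bound.} Take a scheme with cost rate at most $c$, entropy $h$ and total length $n$, and repeat it periodically. Let $\Ck\subset E^u$ be the set of the resulting points $\Xi$. By Lemmas~\ref{lem-glue}(i) and \ref{lem-dict}(ii), every roof \eqref{eq-roof} with $\xi\in\Ck$ and $|\eta|\le\sqrt\eps$ belongs to $\Ek(\gam)$.

The set $x(\Ck)$ is the attractor of $e^{hn}$ maps with algebraic parameters and multiplier $\theta_*^{-n}$. If $\theta_*\notin\R$, this multiplier is not real, because $\theta^n$ has degree $m$. Distinct words give distinct compositions, by Lemma~\ref{lem-glue}(ii) and the injectivity of $x$ on $\Q^m$. Hochman's theorem gives
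$$\dim_Hx(\Ck)\ge D:=\min(1,h/\log\vartheta).$$

Fix $\tau>0$ and a large $R$. The lower box dimension of $x(\Ck)$ is also at least $D$. So for large $k$ there are at least $\vartheta^{kn(D-\tau)}$ words of length $k$ whose cylinders in $x(\Ck)$ are at mutual distance at least $R\vartheta^{-kn}$. Concatenations of these words form a set $\Ck'\subset\Ck$ with $\dim_Hx(\Ck')\ge D-\tau$.

If two points of $\Ck'$ first differ in the $j$-th word, then
$$
|x(\xi-\xi')|\ge c''\vartheta^{-jkn},\qquad|y(\xi-\xi')|\le C''\theta^{-jkn}.
$$
Recall that $\vartheta<\theta$. After passing to a small cylinder of $\Ck'$, we see from \eqref{eq-sep} that $x(\xi)$ is a Lipschitz function of $s^u$. So the vectors $s^u$ form a set of dimension at least $D-\tau$.

On this cylinder $\om$ is nearly constant. Hence, as $\eta$ varies, $s^s$ covers a ball in $E^s$ that does not depend on $\xi$. Thus $\dim_H(\Ek(\gam)\cap U)\ge q+D-\tau$. Proposition~\ref{prop-scheme} now gives \eqref{eq-dim}.

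\smallskip
{\bf Step 3: the asymptotics.} Put $p_c=\log(1/c)/\log(1/\varrho)$ and fix $\tau\in(0,1)$. By Proposition~\ref{prop-pressure}(iii), for small $c$ we have
$$P((1+\tau)p_c)\le c,\qquad P((1-\tau)p_c)\ge c^{1-\tau/2}.$$
Since $P$ is positive and nonincreasing, $(1-\tau)cp_c\le H(c)\le c+(1+\tau)cp_c$ for small $c$. This proves \eqref{eq-asymp}.
\end{proof}

\section{Flows with a prescribed modulus of continuity}

For $b>0$ and $0<\kappa<1$, the function $\Omega_{b,\kappa}(r)=\exp(-b(\log^+(1/r))^\kappa)$ is slow. These functions lie between the H\"older and the log-H\"older moduli.

\begin{theorem}\label{th-moduli}
Let $b>0$ and $0<\kappa<1$. Every nonempty open subset of $\Delta$ contains uncountably many $s$ for which the flow has modulus $\Omega_{b',\kappa}$ for every $b'<b$ and for no $b'>b$.
\end{theorem}

\begin{proof}
Choose $w\ne0$ with $|a(w)|=\varrho$. Define $\beta$ by the identity $\varrho^{2\beta n^\kappa}=\Omega_{b,\kappa}(\theta^{-n})$, and let $T_i=(i/\beta)^{1/\kappa}$. Fix $K$ as in \eqref{eq-roof}, then a large $L$, then a large $i_0$.

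For $i\ge i_0$, choose $t_i$ independently and uniformly among the multiples of $L$ in $[T_i,(T_i+T_{i+1})/2]$. Put $\xi=\sum_iA^{-t_i}w^u$, and define $\om$ and $s$ by \eqref{eq-roof} with $\eta=0$.

The gaps tend to infinity and $\nu(n)\sim\beta n^\kappa$. By Lemma~\ref{lem-sparse},
$$\|M^{(n)}(\om s)\|\ge\varrho^{(\beta+o(1))n^\kappa}.$$
Lemma~\ref{lem-dict}(ii) then excludes every $b'>b$.

It remains to show that almost surely no other frequency behaves worse. Consider two different sequences, and let $t$ be the least integer that belongs to just one of them. Since $L$ is large, $|x(\xi-\xi')|\ge\frac12|x(w)|\vartheta^{-t}$, whereas $|y(\xi-\xi')|\le C\theta^{-t}$. Since $i_0$ is large, \eqref{eq-sep} gives $|x(s)-x(s')|\ge c\vartheta^{-t}$.

Hence a ball of radius $C_B\vartheta^{-N}$ containing $s^u$ determines all the $t_i\le N-O_B(1)$. The probability that $s^u$ lies in a given such ball is therefore at most
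\be\label{eq-prob}
\prod_{i_0\le i\le\beta N^\kappa-O_B(1)}Ci^{\,1-1/\kappa}=\exp\bigl(-(1-\kappa)(\beta+o(1))N^\kappa\log N\bigr).
\ee

Let $\beta'<\beta$, and choose $\rho\in(\varrho,1)$ such that $\beta'':=\beta'\log\varrho/\log\rho<\beta$. Consider the $s$ for which $\|M^{(N)}(\om's)\|\ge\varrho^{\beta'N^\kappa}$ with some $|\om'|\in[B^{-1},B]$. Apply Lemma~\ref{lem-cover} and Proposition~\ref{prop-pressure}(i), with $p$ defined by $\rho^p=N^{\kappa-1}$. The unstable components of these $s$ are covered by
$$
\exp\bigl((1-\kappa)\beta''N^\kappa\log N+O_B(N^\kappa)\bigr)
$$
balls of radius $C_B\vartheta^{-N}$.

By \eqref{eq-prob} and the Borel--Cantelli lemma, almost surely $s^u$ lies in these balls for only finitely many $N$. This holds simultaneously for all integers $B$ and all rational $\beta'<\beta$. Lemma~\ref{lem-dict}(i) gives the modulus $\Omega_{b',\kappa}$ for every $b'<b$. Finally, the distribution of $s$ has no atoms, so we obtain uncountably many roofs.
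\end{proof}

\section{Self-similar flows and sparse power series}

We now take $s=e$. The H\"older property of this flow requires in particular that the line $\R e$ avoid the sparse points of Lemma~\ref{lem-sparse}. That requirement is a statement about values of power series.

\begin{theorem}\label{th-self}
Let $\Omega$ be slow. Suppose that the self-similar flow satisfies
$$\sig_a([\om-r,\om+r])=O_\om(\Omega(r))\quad\mbox{for every letter $a$ and every }\om\ne0.$$
Let $t_1<t_2<\cdots$ be positive integers with $t_{i+1}-t_i\to\infty$ and
$$
\#\{i:\ t_i\le n\}=o\bigl(\log(1/\Omega(\theta^{-n}))\bigr).
$$
Then, whatever the signs, there is no polynomial $g\in\Q[X]$ such that
\be\label{eq-relation}
\sum_{i\ge1}\pm\,\theta_j^{-t_i}=g(\theta_j)
\ee
for every eigenvalue $\theta_j\ne\theta$ with $|\theta_j|>1$.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq-relation} holds. Let $D$ be a common denominator of the coefficients of $g$. By Proposition~\ref{prop-amp}, choose a nonzero $w\in D\Z^m$ with $a(w)\ne0$. Put
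$$v=g(A)w\in\Z^m,\qquad\xi=\sum_i\pm A^{-t_i}w^u.$$
By \eqref{eq-relation}, the vectors $\xi$ and $v^u$ have the same components along all eigenvectors other than $e$. So for some real $\om_0$,
$$
\om_0e=\xi-v^u\equiv\xi+v^s\pmod{\Z^m}.
$$

For fixed $k$, the difference $A^{t_i+k}(\xi+v^s)\mp A^kw^u$ tends to zero modulo $\Z^m$ as $i\to\infty$. Since $A^kw^u\notin\Z^m$ for large negative $k$, we have $\om_0\ne0$.

Take $i$ large and $n_0$ in the middle third of $[t_{i-1},t_i]$, and put $\om=\theta^{n_0}\om_0$. Then
$$
\om e\equiv\sum_{j\ge i}\pm A^{-(t_j-n_0)}w^u+\eta\pmod{\Z^m},
$$
where $\eta\in E^s$ is as small as we wish. By Lemma~\ref{lem-sparse} and the hypothesis on the $t_i$,
\be\label{eq-toolarge}
\|M^{(n)}(\om e)\|\ge\Omega(\theta^{-n})^{o(1)}.
\ee

No positive power of $\theta$ is rational. So for each letter $a$, the number $\om e_a$ is an integer for at most one value of $n_0$. Choose $n_0$ different from these values. Then the indicators of the tiles satisfy the hypothesis of Lemma~\ref{lem-dict}(ii), whose conclusion contradicts \eqref{eq-toolarge}.
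\end{proof}

When $\Omega(r)=r^\gam$, the counting condition follows from $t_{i+1}-t_i\to\infty$. This gives the first part of the following corollary; the second is the case $t_i=i^k$.

\begin{corollary}\label{cor-self}
Suppose that $\Sf$ has exactly two eigenvalues $\theta,\theta_2$ outside the unit circle.

{\bf (i)} If the self-similar flow has modulus $r^\gam$ for some $\gam>0$, then $\sum_i\pm\theta_2^{-t_i}\notin\Q(\theta_2)$ whenever $t_{i+1}-t_i\to\infty$.

{\bf (ii)} If it has modulus $\Omega_{b,\kappa}$, then $\sum_i\pm\theta_2^{-i^k}\notin\Q(\theta_2)$ for every integer $k>1/\kappa$.
\end{corollary}

\begin{remark}
Conclusions of this kind are known for Pisot and Salem bases, see \cite{KST} and the references there. For arbitrary algebraic bases they are known when the exponents grow geometrically \cite{CZ}. The number $\theta_2$ has the larger conjugate $\theta$, so it is neither Pisot nor Salem. To our knowledge, the conclusion of Corollary~\ref{cor-self} is open for every such $\theta_2$, already for the series $\sum_i\theta_2^{-i^3}$. By Proposition~\ref{prop-amp}, no special choice of substitution in our class avoids this problem.
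\end{remark}

\section{Appendix}

Here we prove the two standard lemmas used above.

\begin{proof}[Proof of Lemma~\ref{lem-contr}]
Call $v$ a return word if it begins with a letter $c$ and $vc$ is admissible. Let $\Gamma\subset\Z^m$ be generated by the population vectors of the return words. It is nonzero and $\Sf$-invariant, so it has finite index.

A point $\xi\in\T^m$ annihilates $\Gamma$ exactly when there are $g_c\in\T$ such that $g_{c'}=g_c+\xi_c$ for every admissible word $cc'$. A vector $(g_c)$ occurs in this way exactly when $g_{c'}=g_{c''}$ for all $c',c''$ that follow a common letter. These vectors form a torus. Thus the annihilator of $\Gamma$ is both finite and connected, and $\Gamma=\Z^m$.

Choose finitely many return words whose population vectors generate $\Z^m$. Choose $k_0$ so that every $\zeta^{k_0}(b)$ contains all the corresponding words $vc$. For each of these population vectors $\ell$, every row of $M^{(k_0)}(\xi)$ has an entry containing two terms with ratio $e^{-2\pi i\langle\ell,\xi\rangle}$. For at least one $\ell$, the distance from $\langle\ell,\xi\rangle$ to $\Z$ is at least a constant times $d(\xi)$. As in \cite[Prop.\,3.5]{BS14}, it remains to use
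$$|1+e^{2\pi it}|\le2-\tfrac12\,{\rm dist}(t,\Z)^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-moments}]
We show that $Z_N(p)\asymp\Mf^N\int_{\T^m}\|M^{(N)}\|^p$. Let $T_N\xi=A^N\xi^u+\xi^s$, so that $|\det T_N|=\Mf^N$. The sets $\{|\xi|\le1,\ |A^N\xi-K|\le1\}$ cover the unit cube, and their images under $T_N$ have bounded diameter. This gives $\Mf^N\int\|M^{(N)}\|^p\le CZ_N(p)$.

Conversely, the frequencies of $M^{(N)}$ are sums $\sum_{j<N}\Sf^jp_j$ with bounded $p_j$. So the frequencies of $M^{(N)}\circ T_N^{-1}$ lie in a compact set independent of $N$. Let $\xi_K$ be a point at which $\Psi_N(K)$ is attained. The Plancherel--P\'olya--Nikolskii inequality \cite[Section 1.3]{Tr}, applied after multiplication by a band-limited Schwartz function, gives
$$
\Psi_N(K)^p\le C_p\Mf^N\int_{\R^m}\|M^{(N)}(\xi)\|^p\,(1+|T_N(\xi-\xi_K)|)^{-2m-2}\,d\xi .
$$
Each unit ball contains boundedly many of the points $T_N\xi_K$, and $|T_Nv|\ge c|v|$ for all $v$. Hence the sum of the weights over $K$ is $O((1+|\xi|)^{-m-1})$. Summing over $K$ and using periodicity completes the proof.
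\end{proof}

\end{document}
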